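# Narain Lattices from Chern–Simons Theory: the Exact Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the states of Abelian Chern–Simons theory of signature $(p,q)$ which glue the left and right sectors of a toroidally compactified string. We assume positivity, an isolated vacuum and invariance under the mapping class group at one genus $g$. We do not assume a charge lattice, fusion rules, a discrete spectrum or integer multiplicities. For $p,q\ge2$, and for $p=q=1$, we show that all such states are superpositions of even self-dual lattices if and only if $g\ge p+q-1$. Each genus up to this one imposes a new constraint, and no higher genus does. The critical genus is $2d-1$ for the bosonic string on $T^d$, and $2d+15$ for the heterotic string on $T^d$ with $d\ge2$. At finite level the sharp uniform bound is $p+q-2$ for $p+q\ge6$.

## 1 Introduction

A closed string on a torus is specified by the left and right momenta it can carry. Consistency of the worldsheet requires these to form an even self-dual Lorentzian lattice [1]. In the topological membrane approach [2] the two chiralities live on opposite faces of a three-manifold filled with topologically massive gauge theory, and the bulk should explain this condition. Castelo Ferreira, Kogan and Tekin [3] obtained it by summing over linkings of Wilson lines and monopole insertions. Their argument starts from charges of the form $m+kn/4$. A lattice is therefore present from the outset, and its self-duality is checked at the end.

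The bulk picture has since been made systematic. Topological boundaries of Abelian Chern–Simons theory correspond to Lagrangian subgroups of Wilson lines [4,5]. For a non-compact gauge group these include all Narain lattices [6,7]. In that description closure under fusion is part of the definition. Ensemble averaging [8] has also drawn attention to states which come from no single boundary condition. One is led to ask which states are allowed by positivity and by diffeomorphism invariance of the bulk alone, and at which genus this can be decided.

Several partial answers are known. At genus one, a discrete spectrum with suitable further hypotheses forces a lattice structure [9]. Eberhardt and Levine [10] used discreteness and integrality to classify $c=1$ theories. At finite level, the invariant states of any genus are linear combinations of Lagrangian subgroups [11,12], but the coefficients can have either sign. Positive solutions which come from no theory do occur, and higher genus is known to remove some of them [13]. In the classical theory, holomorphic Siegel forms of weight $n/2$ are combinations of theta series when $g>n$ [14]. Weil [15] used positivity and symplectic invariance, together with orthogonal invariance, to characterize the average over lattices.

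The main goal of this paper is to find the exact genus at which the bulk forces the Narain conditions, with continuous spectra allowed. The answer is $n-1$, where $n=p+q$. At this genus the Wilson lines in the handles are too few to generate the lattice, which has to be reconstructed. To our knowledge neither this bound nor its sharpness was known.

In section 2 we review the bulk states and formulate the results. In section 3 we solve the problem of one charge moving in a Lorentzian plane. In section 4 these solutions are assembled into Narain lattices. Section 5 shows that no lower genus suffices, and section 6 treats rational theories.

## 2 A Short Review on Bulk States

Below the topological mass the gauge theory reduces to Chern–Simons theory. Fold the membrane at its middle, so that both chiral sectors live on one boundary. A Wilson line then carries a charge $x=(x_L,x_R)$ in $V=\mathbb R^{p,q}$. We put $n=p+q$, assume $p\equiv q \bmod 8$, and write
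$$x\cdot y=x_L\cdot y_L-x_R\cdot y_R,\qquad Q(x)=\tfrac12x\cdot x,\qquad |x|^2=x_L^2+x_R^2,\qquad e(t)=e^{2\pi it}.$$
Here $Q(x)$ is the spin and $e(x\cdot y)$ is the linking phase. Up to normalization this is the Lorentzian product of [3]. Fourier transforms use the kernel $e(-x\cdot y)$ and the self-dual Lebesgue measure.

The processes at the fold define a vector in the Hilbert space of a genus $g$ surface. Expand it in handlebodies with a Wilson line $x_i$ through the $i$-th handle. The coefficients form a distribution $\mu$ on $V^g$, and the boundary partition function with chemical potentials is the integral of the $U(1)$ blocks against $\mu$. The mapping class group acts through $Sp(2g,\mathbb Z)$ [7,12]. We call $\mu$ a **state** if it is a positive tempered measure with the following properties.

- **(T)** It is concentrated on tuples with $Q(x_i)\in\mathbb Z$ and $x_i\cdot x_j\in\mathbb Z$.
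- **(A)** It is invariant under $GL(g,\mathbb Z)$ acting on $(x_1,\dots,x_g)$.
- **(S)** It equals its Fourier transform in $x_g$.
- **(V)** It has no mass in a punctured neighbourhood of the origin.

The first three express invariance under the generators of $Sp(2g,\mathbb Z)$, and the last says that the vacuum is isolated. We take this as the definition of the problem. We do not derive it from the path integral with a Maxwell term.

Let $\mathcal N$ be the space of even self-dual lattices in $V$, and let $\Theta_\Lambda=\sum_{v\in\Lambda}\delta_v$. A finite positive measure $\nu$ of compact support on $\mathcal N$ gives a state at every genus,
$$\mu^\nu=\int_{\mathcal N}\Theta_\Lambda^{\otimes g}\,d\nu(\Lambda).$$
We call it an **ensemble**. The **reduction** $\mu_r$ of a state is its restriction to $x_{r+1}=\dots=x_g=0$. We shall prove the following.

**Theorem 1.** *(a) If $p,q\ge2$ or $p=q=1$, every state of genus $g\ge n-1$ is an ensemble, and $\nu$ is unique. In the remaining indefinite signatures this holds for $g\ge n$.*

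*(b) In every signature, and for each $1\le g\le n-2$, there is a state of genus $g$ which is not the reduction of any state of genus $g+1$. In particular it is not an ensemble.*

**Theorem 2.** *Let $n\ge4$, and let $L$ have finite index in an even self-dual lattice in $V$. Every state of genus $g\ge n-2$ supported on $(L^*)^g$ is an ensemble. For $n\ge6$ there is an $L$ for which this fails at $g=n-3$.*

We first collect some elementary properties. Let $m$ be a positive tempered measure equal to its Fourier transform. Let $\phi=\chi*\chi$, with $\chi\ge0$ an even bump function. Since $\hat\phi\ge0$,
$$m\big(\phi(\cdot-z)\big)\le m(\hat\phi)=m(\phi).\tag{2.1}$$
So $m$ is translation bounded, meaning that unit balls have bounded mass. It vanishes if it has no mass near the origin.

Let $B_\epsilon$ be a ball so small that (V) holds on $B_\epsilon^g$. Apply the last remark to $\phi\mapsto\mu(\phi\otimes\psi)$, with $\psi\ge0$ supported in $B_\epsilon\setminus\{0\}$. It shows that $x_g\notin B_\epsilon\setminus\{0\}$ almost everywhere. By (A), almost every tuple generates a lattice $\langle x\rangle$ whose nonzero vectors have length at least $\epsilon$. Each such tuple is $GL(g,\mathbb Z)$-equivalent to a basis of $\langle x\rangle$ followed by zeros. It also follows that the reductions are states.

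For $r<g$, (2.1) gives $\mu_{r+1}(X\times Y)\le C_Y\,\mu_r(X)$ for compact $Y$. We can therefore disintegrate,
$$d\mu_{r+1}(x,y)=d\mu_r(x)\,dm_x(y).\tag{2.2}$$
For almost every $x$ the conditional measure $m_x$ is positive, self-dual and equal to $\delta_0$ on $B_\epsilon$. It is translation bounded, uniformly in $x$. By self-duality it has mean density one:
$$\lim_{R\to\infty}R^{-n}\,m_x\big(\psi(\cdot/R)\big)=\int\psi .\tag{2.3}$$
The difference of two states is disintegrated with respect to the sum of their reductions. This gives signed conditional measures.

Suppose that $x$ is a basis of a nondegenerate lattice $M$. Put $D=M^*/M$, and let $E$ be the orthogonal complement of $M$ in $V$. By (T) and (A), $m_x$ is supported on $M^*\oplus E$ and is $M$-periodic. It is thus a family $(m_\gamma)_{\gamma\in D}$ of measures on $E$, and (T), (S) become
$$e\big(Q(\gamma)+Q(y)\big)\,m_\gamma=m_\gamma,\qquad m_\gamma=|D|^{-1/2}\sum_{\gamma'}e(-\gamma\cdot\gamma')\,\hat m_{\gamma'} .\tag{2.4}$$
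We call a translation bounded family satisfying (2.4) **invariant**. The origin is isolated for each $m_\gamma$, because the group generated by $M$ and $\gamma+y$ contains $|D|y$.

If $H\subset D$ is a subgroup on which $Q$ is integral, summing over the cosets of $H$ in $H^\perp$ gives an invariant family for $H^\perp/H$. We call this condensing $H$. The subgroup is Lagrangian when $H^\perp=H$.

## 3 Propagation in a Lorentzian Plane

In this section $E=\mathbb R^{1,1}$, with null coordinates $(a,b)$ and $Q=ab$. Our aim is to determine the positive invariant families for $D=0$, and to obtain a uniqueness statement for general $D$.

Take the partial Fourier transform $\tilde m_\gamma(a,\eta)=\int m_\gamma(a,b)\,e(b\eta)\,db$. Then (2.4) reads
$$\tilde m_\gamma(a,\eta)=e(Q(\gamma))\,\tilde m_\gamma(a,\eta+a),\qquad \tilde m_\gamma(a,\eta)=|D|^{-1/2}\sum_{\gamma'}e(-\gamma\cdot\gamma')\,\tilde m_{\gamma'}(\eta,-a).\tag{3.1}$$
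The support of the vector $\tilde m$ is therefore invariant under $SL(2,\mathbb Z)$. By Euclid's algorithm, every orbit of this group meets every strip $|a|<\epsilon$. This proves the first part of the following statement.

**Lemma A.** *Let $s$ be a signed invariant family.*

*(i) If $s$ vanishes on a strip $|a|<\epsilon$, then $s=0$.*

*(ii) Suppose that $s$ vanishes for $0<|a|<\epsilon$. Suppose that on the axis $a=0$ only $s_0$ can be nonzero, and that it vanishes there for $0<|b|<\epsilon$. If some $s_\gamma$ with $Q(\gamma)\in\mathbb Z$ vanishes on $\{ab=j,\ a>0\}$ for some integer $j$, then $s=0$.*

For (ii), write $s_0=\delta(a)\beta(b)$ on the strip. Applying (2.4) twice shows that $\beta$ is even. Inside the strip, the support of $\tilde s$ is $\{0\}\times\operatorname{supp}\hat\beta$. Suppose that $\hat\beta$ has a nonzero point $\eta$ in its support. Since $(0,\eta)$ is equivalent to $(\eta,\eta)$, we have $|\eta|\ge\epsilon$. Let $\eta_0$ be the least such $|\eta|$.

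Every nonzero point of $\operatorname{supp}\tilde s$ then has the form $tv$, with $v\in\mathbb Z^2$ primitive and $t\ge\eta_0$. In the band $0<a<2\eta_0$ these points lie on the lines $\eta=ka$, $k\in\mathbb Z$. The second relation in (3.1) gives $\tilde s_\gamma=|D|^{-1/2}\hat\beta(a)\delta(\eta)$ near $\eta=0$. The first gives the other lines. Transforming back, we find in this band
$$s_\gamma=|D|^{-1/2}\,\hat\beta(a)\sum_{i\in\mathbb Z}\delta(ab-i).$$
The term $i=j$ vanishes, so $\hat\beta=0$ on $(0,2\eta_0)$. This contradicts the choice of $\eta_0$. Hence $\hat\beta$ is supported at $0$, and $\beta$ is a polynomial which vanishes on an interval. So $\beta=0$, and (i) applies.

We now use positivity. Let $\Theta_R$ be the comb of the circle lattice $U_R=\{(jR,k/R):j,k\in\mathbb Z\}$.

**Lemma B.** *Let $D=0$, and let $m$ be positive and invariant with isolated origin. Then $m=\int\Theta_R\,d\nu(R)$ for a finite positive measure $\nu$ of compact support in $(0,\infty)$.*

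We may normalize $m(\{0\})=1$. Choose $\epsilon\le1$ so that neither axis carries mass at a nonzero coordinate smaller than $\epsilon$ in absolute value. Let $\beta_a,\beta_b$ be the restrictions of $m$ to the two axes, origin included, and put $\alpha=\hat\beta_b$. The main point is to show that $m$ vanishes for $0<|a|<\epsilon$.

**The mean density along vertical lines.** Choose an even $\psi\ge0$ with $\int\psi=1$, $\psi(0)>0$ and $\hat\psi\in C_c^\infty(-1,1)$. For $\delta<\epsilon$, a point of $\operatorname{supp}m$ with $0<|a|<\delta$ has $|b|>1/\delta$. Self-duality therefore gives, for a test function $\phi$ and every $N$,
$$m\big(\phi(a)\psi(\delta b)\big)=\delta^{-1}m\big(\hat\psi(a/\delta)\hat\phi(b)\big)=\delta^{-1}\alpha(\phi)+O(\delta^N).\tag{3.2}$$
So $\alpha$ is a positive measure. If $\phi\ge0$ and $\alpha(\phi)=0$, Fatou's lemma gives $m(\phi(a))=0$. It is thus enough to show that $\alpha$ vanishes for $0<|\eta|<\epsilon$.

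**A modular integral.** The function
$$u_m(\tau,t)=\sqrt{\tau_2}\int e(\tau_1ab)\,e^{-\pi\tau_2(t^2a^2+b^2/t^2)}\,dm$$
is modular invariant. Let $\theta(\tau,r)=u_{\Theta_1}(\tau,r)$. Then $\theta(\tau,r)=\theta(\tau,1/r)$, and Poisson summation gives
$$\theta(\tau,r)=r^{-1}\sum_{c,d\in\mathbb Z}e^{-\pi|c\tau+d|^2/r^2\tau_2}.$$
Let $f$ be modular invariant and exponentially decreasing at the cusp, with constant Fourier term $f_0$. Unfolding the fundamental domain $\mathcal F$ gives
$$\int_{\mathcal F}f\,\theta(\tau,r)\frac{d^2\tau}{\tau_2^2}=\frac1r\int_{\mathcal F}f\,\frac{d^2\tau}{\tau_2^2}+\frac1r\int_0^\infty f_0(\tau_2)\sum_{k\ne0}e^{-\pi k^2/r^2\tau_2}\frac{d\tau_2}{\tau_2^2}.\tag{3.3}$$
This is the unfolding of [16]. The idea of using its symmetry under $r\to1/r$ to constrain a scalar spectrum is taken from [17].

Take $f=u_m(\tau,t)-\theta(\tau,t)$, which decreases exponentially because the vacua cancel. Let $\delta_{\mathbb Z}$ be the comb of the integers, and define
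$$h(x)=-\log\big(1-e^{-2\pi|x|}\big),\qquad L_{a,b}(\lambda)=\int h(\lambda x)\,d(\beta_{a,b}-\delta_{\mathbb Z})(x).$$
We use $\int_0^\infty y^{-3/2}e^{-\pi A^2y-\pi B^2/y}dy=B^{-1}e^{-2\pi AB}$. The right side of (3.3) becomes
$$I(t)/r+2L_a(t/r)+2L_b(1/tr),$$
where $I(t)$ is the integral of $f$. Put $\Phi(\lambda)=L_a(\lambda)-L_b(1/\lambda)$. The symmetry in $r$ gives
$$\Phi(tr)-\Phi(t/r)=\tfrac12I(t)\,(r^{-1}-r).$$
Compare the first and third derivatives with respect to $\log r$ at $r=1$. They give $(\lambda\partial_\lambda)^3\Phi=\lambda\partial_\lambda\Phi$. So $\Phi$ is a linear combination of $\lambda$, $1$ and $1/\lambda$, and $(\lambda\Phi)''$ is constant.

**A positive kernel.** Let $\kappa(x)=\pi x/\sinh\pi x$. Direct differentiation gives
$$\partial_\lambda^2\big(\lambda h(b/\lambda)\big)=\lambda^{-1}\kappa(b/\lambda)^2 .$$
Since $\hat\kappa(\eta)=\frac\pi2\cosh^{-2}\pi\eta$, the Fourier transform $\omega=\hat\kappa*\hat\kappa$ of $\kappa^2$ satisfies
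$$c\,e^{-2\pi|\eta|}\le\omega(\eta)\le C(1+|\eta|)\,e^{-2\pi|\eta|}.$$
Also $(\lambda L_a)''=O(\lambda e^{-2\pi\epsilon\lambda})$ as $\lambda\to\infty$, by the choice of $\epsilon$. The constancy of $(\lambda\Phi)''$ and Parseval's identity now give
$$\int\omega(\lambda\eta)\,d(\alpha-\delta_{\mathbb Z})(\eta)=\text{const}+O(\lambda e^{-2\pi\epsilon\lambda}).$$
Letting $\lambda\to\infty$ identifies the constant with the contribution of $\eta=0$. The nonzero integers contribute $O(\lambda e^{-2\pi\lambda})$. Hence
$$\int_{\eta\neq0}\omega(\lambda\eta)\,d\alpha(\eta)=O(\lambda e^{-2\pi\epsilon\lambda}).$$
Both $\alpha$ and $\omega$ are positive. For $\epsilon'<\epsilon$ we get $\alpha(0<|\eta|\le\epsilon')=O(\lambda e^{-2\pi(\epsilon-\epsilon')\lambda})$, which forces this mass to be zero.

So $m$ vanishes for $0<|a|<\epsilon$, and by symmetry for $0<|b|<\epsilon$. Define $\nu$ as the restriction of $m$ to the branch $\{(R,1/R):R>0\}$. It is supported in $[\epsilon,1/\epsilon]$. The difference $m-\int\Theta_R\,d\nu$ satisfies Lemma A(ii) with $j=1$, and Lemma B follows.

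The empty strip persists for nontrivial $D$.

**Lemma C.** *Suppose that $D$ has a Lagrangian subgroup. Let $m$ be a positive invariant family with isolated origin. Then $m$ vanishes on some punctured strip $0<|a|<\epsilon$.*

Condense the Lagrangian subgroup. The result dominates $m_0$, so by Lemma B both $m_0$ and $\tilde m_0$ vanish for $0<|a|<\epsilon_1$, for some $\epsilon_1>0$. Choose $N$ with $NQ(\gamma)\in\mathbb Z$ for all $\gamma$. By (3.1), each $\tilde m_\gamma$ is invariant under $\eta\to\eta+Na$ and under $a\to a+N\eta$.

The second invariance shows that $\operatorname{supp}\tilde m_0$ meets the square $|a|,|\eta|<\epsilon_1/N$ at most in the origin. By (3.1) the same is true of $\sum_\gamma\tilde m_\gamma$. The first invariance moves any point with $0<|a|<\epsilon_1/N^2$ into this square. So $\sum_\gamma m_\gamma$ vanishes on that punctured strip. By positivity each $m_\gamma$ does too.

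## 4 Lattices and Heterotic String

We now prove Theorem 1(a). We construct a measure $\nu$ on $\mathcal N$, show that $\mu-\mu^\nu$ is again a state, and show that this state is zero. Standard facts on quadratic forms are taken from [19]. There are only countably many Gram matrices and changes of basis, so exceptional null sets can be discarded all at once.

**The measure on moduli space.** Fix an even self-dual lattice $\Lambda_0=M_0\oplus U$. Here $U$ has a null basis $w,w'$ with $w\cdot w'=1$, and $x^0$ is a basis of $M_0$. An indefinite even self-dual lattice is determined by its signature, so $\mathcal N=G/O(\Lambda_0)$ with $G=O(V)$.

Assume first that $p,q\ge2$ or $p=q=1$. Then $M_0$ is also determined by its signature. Let $x$ have the same Gram matrix as $x^0$. By Lemma B, $m_x$ is a superposition of the combs of $\langle x\rangle\oplus U_R$. Each $U_R$ has four bases with the Gram matrix of $w,w'$. So there is a positive measure $\tilde\nu$ on $G$, right invariant under $O(U)$, such that
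$$\int F(x,y)\,d\mu_{n-1}=\frac14\int_G\sum_{v\in\Lambda_0}F(hx^0,hv)\,d\tilde\nu(h)\tag{4.1}$$
for all $F\ge0$ supported on such $x$. Explicitly, $\tilde\nu$ is the pull-back of $\mu_{n-1}$ by the two-to-one map $h\mapsto(hx^0,h(w+w'))$. It is therefore locally finite, and by (A) it is right invariant under $O(M_0)$. By (4.1), the nonzero vectors of $h\Lambda_0$ have length at least $\epsilon$ for almost every $h$.

We claim that $\tilde\nu$ is right invariant under all of $O(\Lambda_0)$. For $p=q=1$ this is already proved. For $p,q\ge2$ the lattice $\Lambda_0$ contains two hyperbolic planes. Its isometry group is then generated by $O(M_0)$ and the Eichler transvections along $w$ and $w'$ [18, Proposition 3.3(iii)]. Since $O(U)$ exchanges $w$ and $w'$, it suffices to treat those along $w$. For $v\in M_0$, the transvection $t_v$ is the unique isometry which acts on $w^\perp$ by $z\mapsto z-(z\cdot v)w$.

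The map $h\mapsto(hx^0,hw)$ is injective. Let $\lambda$ be the pull-back of $\mu_{n-1}$ by it. By (A), $\lambda$ is right invariant under every $t_v$. Let $d_k$ be the boost $w\to kw$, $w'\to w'/k$, and write $\lambda d$ for the image of $\lambda$ under $h\mapsto hd$. Equation (4.1) and Möbius inversion give
$$\lambda=\sum_{k\ge1}\tilde\nu\,d_k,\qquad \tilde\nu=\sum_{k\ge1}\operatorname{mob}(k)\,\lambda\,d_k ,$$
where $\operatorname{mob}$ is the Möbius function. Both sums are locally finite, since $|hw|\ge\epsilon$ on the support of $\tilde\nu$. Now $d_kt_v=t_{kv}d_k$, so every $\lambda d_k$ is invariant under $t_v$. This proves the claim.

Thus $\tilde\nu$ is the lift of a locally finite measure $\nu$ on $\mathcal N$. By Mahler's criterion $\nu$ has compact support, so it is finite. Every ensemble satisfies (4.1) with the lift of its own measure. This proves uniqueness, and it shows that
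$$\mu_{n-1}=\mu^\nu_{n-1}\quad\text{on all }(x,y)\text{ with }\langle x\rangle\text{ self-dual of signature }(p-1,q-1).\tag{4.2}$$

In the remaining indefinite signatures we have $g\ge n$, and we reach (4.2) differently. The restriction of $\mu_n$ to bases of self-dual lattices defines $\nu$ directly, by (A), and $\nu$ again has compact support. For $x$ as in (4.2), Lemma B gives $m_x=\int\Theta_{\langle x\rangle\oplus U_R}\,d\nu_x(R)$.

Compare the conditional measure of the next two charges $(y,y')$ with $\int\Theta_{\langle x\rangle\oplus U_R}^{\otimes2}\,d\nu_x$. Fix $y\neq0$ on the axis $a=0$. The two measures in $y'$ agree on this axis, because a collinear pair is equivalent to a pair $(y'',0)$. Since $y\cdot y'\in\mathbb Z$, they agree on a strip, and by Lemma A(i) they agree everywhere. Taking $y'$ null with $y\cdot y'=1$ shows that $\nu_x$ is the conditional measure obtained from $\nu$. This gives (4.2).

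The rest of the proof applies to all indefinite signatures. Put $\sigma=\mu-\mu^\nu$.

**Split tuples.** Call a tuple $x$ of $n-2$ charges *split* if $M=\langle x\rangle$ has signature $(p-1,q-1)$ and has finite index in an even self-dual lattice. The maximal even lattices of a rational space form one genus, so this is equivalent to $M\otimes\mathbb Q\cong M_0\otimes\mathbb Q$. In that case $D$ has a Lagrangian subgroup. We claim that
$$\sigma_{n-1}=0\quad\text{on all }(x,y)\text{ with }x\text{ split}.\tag{4.3}$$

We use induction on $|D|$, starting from (4.2). Let $D\ne0$, and let $s$ be the signed conditional family of $\sigma$ at $x$. By Lemma C it vanishes on a punctured strip.

Consider a charge $y=\gamma+z$, with $\gamma\notin M$ and $z\in E$ null or zero. The lattice $M+\mathbb Zy$ is the direct sum of its radical and a lattice isometric to $M+\mathbb Z\gamma$. The latter is split and has smaller determinant than $M$. By (A) and the induction hypothesis, $s_\gamma$ vanishes on both axes for every $\gamma\neq0$. The Lagrangian subgroup contains some $\gamma\ne0$. Lemma A(ii), with this $\gamma$ and $j=0$, gives $s=0$. This proves (4.3).

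**Positivity of the difference.** It is enough to show that each $\sigma_r$ is positive on linearly independent tuples.

Let $r=n-1$, and let $N$ be a sublattice of this rank in some $\Lambda\in\mathcal N$. Its normal vector lies in a hyperbolic plane $P$ of $\Lambda\otimes\mathbb Q$. By Witt cancellation $M=N\cap P^\perp$ is split, and $N=M+\mathbb Zy$ for some $y$. So on independent tuples $\mu^\nu_{n-1}$ is carried by the $GL(n-1,\mathbb Z)$-translates of the set in (4.3). There $\sigma_{n-1}=0$, and elsewhere $\sigma_{n-1}=\mu_{n-1}\ge0$.

Let $r=n$, if $g\ge n$. A sublattice of rank $n$ in $\Lambda$ has a basis $(x,z,y)$, with $x$ split and $z$ null and orthogonal to $x$. To find one, intersect the sublattice with the orthogonal complement of a rational null line. Condition $\sigma$ on such an $(x,z)$, and put $z$ on the axis $a=0$. The resulting family in $y$ vanishes on this axis by (4.3) and (A). It is supported on $y\cdot z\in\mathbb Z$, so it vanishes on a strip. By Lemma A(i) it is zero, and $\sigma_n\ge0$ follows as before.

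For $r\le n-2$ we descend. Take $\phi\ge0$ compactly supported on independent $r$-tuples, and $\psi\ge0$ with $\int\psi=1$. By (2.3),
$$\sigma_r(\phi)=\lim_{R\to\infty}R^{-n}\,\sigma_{r+1}\big(\phi(x)\psi(y/R)\big).$$
The charges $y$ in the span of $x$ contribute $O(R^{r-n})$, by translation boundedness. The others contribute positively, by induction. Hence $\sigma$ is a state.

By (4.3) with $y=0$, the measure $\sigma_{n-2}$ gives no mass to split tuples. It remains to show that this is impossible for a nonzero state. For $n=2$ the empty tuple is split, so $\sigma(\{0\})=0$ and $\sigma=0$.

**The case $n=4$.** Suppose $\sigma\ne0$, so that $\sigma(\{0\})>0$. The function
$$u(\tau)=\tau_2\int e(\tau_1Q(y))\,e^{-\pi\tau_2|y|^2}\,d\sigma_1(y)$$
is modular invariant. If $\sigma_1$ gave no mass to nonzero null vectors, the constant term of $u$ would be $\sigma(\{0\})\tau_2$. Then $f=\tau_2^2(\partial_1^2+\partial_2^2)u$ would decrease exponentially and have $f_0=0$. By (3.3) and its symmetry in $r$, the integral of $f$ would vanish. But by Green's theorem this integral equals $\sigma(\{0\})$.

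So nonzero null vectors $x$ carry mass. By (2.3), $m_x$ gives mass to vectors $y$ with $x\cdot y\ne0$. Such a pair is split, which is a contradiction.

**The case $n\ge6$.** Suppose again that $\sigma\ne0$. Given a nondegenerate tuple of rank less than $n-1$, the vectors which fail to extend it to a larger nondegenerate tuple lie on a quadric. This quadric has density zero, so (2.3) allows us to extend. Hence $\sigma_{n-1}$ gives mass to bases of some nondegenerate lattice $M'$ of rank $n-1$.

A rational form of rank at least four represents every nonzero rational number that it represents over $\mathbb R$. Choose $v\in M'$ with $v\cdot v$ in the square class of $(-1)^{q-1}\det M'$. Then $M=v^\perp\cap M'$ has the signature of $M_0$, and the same determinant up to squares. By (A) and (2.2), $\sigma_{n-2}$ gives mass to the Gram matrix of $M$. So $M$ is not split.

By Hasse–Minkowski, the Witt classes of $M$ and $M_0$ then differ by the norm form of a quaternion algebra which is split over $\mathbb R$ and ramified at some prime $\ell$. Let $K$ be a maximal order in this algebra, with $Q$ equal to minus the reduced norm. It has signature $(2,2)$.

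Condense the conditional family at $M$ to a maximal even lattice containing $M$. The new group $D$ is anisotropic, and its form is opposite to that of $K^*/K$. We now have two positive families satisfying (2.4) with the same $D$. One is the condensed family on $\mathbb R^{1,1}$. The other consists of the combs of the cosets of $K$ in $\mathbb R^{2,2}$. For such a family on $\mathbb R^{k,k}$, put
$$F_\gamma(\tau)=\tau_2^{k/2}\int e(\tau_1Q(y))\,e^{-\pi\tau_2|y|^2}\,dm_\gamma .$$
By (2.4), $F(A\tau)=\rho(A)F(\tau)$ for $A\in SL(2,\mathbb Z)$, with the same matrices $\rho(A)$ for $k=1$ and $k=2$. Only $m_0$ has mass at the origin. Take a reduced fraction $r/c$, and let $A$ send it to infinity. Then
$$\lim_{t\to0}\ t^k\int e(rQ(y)/c)\,e^{-\pi t|y|^2}\,dm_0=m_0(\{0\})\,c^{-k}\,\rho(A^{-1})_{00}.$$
For $K$ the left side is a fixed positive multiple of the average $S(r/c)$ of $e(rQ/c)$ over $K/cK$. For our family on $\mathbb R^{1,1}$ it is therefore a fixed positive multiple of $c\,S(r/c)$.

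Let $S_i$ be the sum of $S(r/\ell^i)$ over the units $r$ modulo $\ell^i$. In a local division algebra, the elements of the maximal order with norm divisible by $\ell^j$ form an ideal of index $\ell^{2j}$. Hence $S_0+\dots+S_j=\ell^{-j}$. Since $\sum_{r \bmod \ell^2}e(rQ/\ell^2)\ge0$ for integer $Q$, positivity of $m_0$ requires
$$0\le S_0+\ell S_1+\ell^2S_2=3-2\ell .$$
This is false, so $\sigma=0$. Theorem 1(a) is proved.

The result of [3] is recovered when the state factorizes. If $\mu(\{0\})=1$ and $\mu_2=\mu_1\otimes\mu_1$, then $\Theta_\Lambda(\phi)$ has zero variance under $\nu$ for every $\phi$. So $\nu$ is concentrated on a single even self-dual lattice.

## 5 States of Lower Genus

We now prove Theorem 1(b). The idea is that $g\le n-2$ Wilson lines always leave a one-parameter group of isometries undetected. A negative weight can be hidden by averaging along it.

Fix $\Lambda_0\in\mathcal N$ and a nondegenerate subspace $W$ of dimension $g+2$ spanned by lattice vectors. Let $H$ be the identity component of $O(W)$, acting trivially on $W^\perp$. Give its Lie algebra $\mathfrak h\cong\wedge^2W$ a Euclidean norm, and put $H_\delta=\exp\{X:|X|\le\delta\}$. For small $\delta$ define
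$$d\nu_\delta=c_\delta\,\big(1_{H_{5\delta}}-2\cdot1_{H_\delta}\big)\,dh,\qquad \mu^{(\delta)}=\int\Theta_{h\Lambda_0}^{\otimes g}\,d\nu_\delta(h),$$
where $c_\delta>0$ makes the total mass of $\nu_\delta$ equal to one. Properties (T), (A), (S) and (V) are immediate, with $\epsilon$ independent of $\delta$.

To check positivity, fix $x\in\Lambda_0^g$. There are two independent vectors of $W$ orthogonal to all the $x_i$. Their wedge product gives $X\in\mathfrak h$ with $|X|=1$ and $Xx_i=0$. So $k=\exp(3\delta X)$ fixes $x$. For small $\delta$, uniformly in $X$, the set $H_\delta k$ lies in $H_{5\delta}\setminus H_\delta$. Haar measure on $H$ is bi-invariant, so $H_\delta k$ and $H_\delta$ have the same image measure under $h\mapsto hx$. The image of $\nu_\delta$ is therefore positive. Summing over $x$ shows that $\mu^{(\delta)}$ is a state.

Suppose that $\mu^{(\delta)}$ is the reduction of a state $\mu'$ of genus $g+1$, for a sequence $\delta\to0$. By (2.2), each charge of $\mu'$ lies in the support of $\mu_1^{(\delta)}$. So the $\mu'$ have a common $\epsilon$ and are uniformly translation bounded. On bounded sets they are supported within $O(\delta)$ of $\Lambda_0^{g+1}$.

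Any limit of the $\mu'$ is self-dual and supported on $\Lambda_0^{g+1}$, hence periodic. It has unit mass at the origin, so it equals $\Theta_{\Lambda_0}^{\otimes(g+1)}$. Thus the mass of $\mu'$ near each lattice tuple tends to one.

Choose a rational hyperplane $W'\subset W$ and a basis $x=(x_1,\dots,x_{g+1})$ of $\Lambda_0\cap W'$. Write the charges near $x$ as $x_i+\delta Yx_i$, with $Y:W'\to V$ linear. Along a subsequence, the distribution of $Y$ converges to a probability measure $\rho'$ of compact support. By (T) the Gram matrix does not change, so in the limit $z\cdot Yz=0$ for $z\in W'$. There is then a unique $X(Y)\in\mathfrak h$ with
$$v\cdot X(Y)z=v\cdot Yz\qquad(v\in W,\ z\in W').$$
Under the same scaling, $\nu_\delta$ converges to the signed measure $\rho=c\,(1_{|X|\le5}-2\cdot1_{|X|\le1})\,dX$ on $\mathfrak h$.

By (2.1), each conditional measure of $\mu'$ gives mass at most $1+o(1)$ to a ball of radius $O(\delta)$. So forgetting the last charge near $x$ gives a measure bounded by $(1+o(1))\mu^{(\delta)}$. Its mass tends to one, and $\mu^{(\delta)}$ has mass one near $(x_1,\dots,x_g)$. The two therefore have the same limit. By (A) this holds for every basis $x$. Hence, on any rational subspace of $W'$ of dimension at most $g$, the restriction of $Y$ under $\rho'$ and the restriction of $X$ under $\rho$ have the same distribution.

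A rational linear functional on $\mathfrak h$ is a sum of at most $\lfloor(g+2)/2\rfloor\le g$ terms $v_i\cdot Xz_i$, with $v_i,z_i$ rational vectors of $W$. Each plane spanned by $v_i,z_i$ meets $W'$, so we may take $z_i\in W'$. It follows that $\rho$ and the distribution of $X(Y)$ have the same Fourier transform at rational points. By continuity they are equal. But $\rho$ is negative near the origin. This contradiction proves Theorem 1(b).

## 6 RCFT's and Finite Level

For a compact gauge group at finite level, the charges lie in the dual $L^*$ of a fixed even lattice. A state supported on $(L^*)^g$ is $L^g$-periodic by (S). It is thus an $Sp(2g,\mathbb Z)$-invariant function on $D^g$, where now $D=L^*/L$.

We use the theorem of Nebe, Rains and Sloane [11], in the form employed in [12]. It says that if $D$ has a Lagrangian subgroup, the invariant functions on $D^g$ are spanned by the indicator functions of $H^g$ with $H$ Lagrangian. Under the hypothesis of Theorem 2 we may therefore write
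$$\mu=\sum_{\Lambda\supset L}c_\Lambda\,\Theta_\Lambda^{\otimes g},$$
with real coefficients, the sum running over even self-dual lattices. Only the signs are in question.

Let $g\ge n-2$ and fix $\Lambda$. For each prime $\ell$ dividing $|D|$, the quadratic space $\Lambda/\ell\Lambda$ contains an anisotropic plane. By the Chinese remainder theorem, choose $x_1,\dots,x_{n-2}\in\Lambda$ which span the orthogonal complement of such a plane modulo each $\ell$.

Over $\mathbb Z_\ell$ these vectors split off a self-dual summand. Its complement in $\Lambda$ consists of all vectors of the complementary plane on which $Q$ is integral. So any even self-dual $\Lambda'\supset L$ containing the $x_i$ agrees with $\Lambda$ at $\ell$. At the other primes both agree with $L$. Hence $\Lambda'=\Lambda$, and
$$c_\Lambda=\mu\big(\{(x_1,\dots,x_{n-2},0,\dots,0)\}\big)\ge0 .$$

Now let $n\ge6$, $g=n-3$ and $L=2\Lambda_0$. Each nonzero $u\in\Lambda_0/2\Lambda_0$ with $Q(u)=0$ has a lift $v$ with $Q(v)\in4\mathbb Z$. It defines Kneser's neighbour [20],
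$$\Lambda_u=\{z\in\Lambda_0:z\cdot v\text{ even}\}+\mathbb Z\,v/2 ,$$
which is even and self-dual. Put
$$\mu=\sum_u\Theta_{\Lambda_u}^{\otimes g}-\Theta_{\Lambda_0}^{\otimes g}.$$
The orthogonal complement modulo 2 of a tuple $x\in\Lambda_0^g$ has dimension at least three. By the Chevalley–Warning theorem it contains some $u$. So $\mu$ is a state, and its multiplicities are non-negative integers.

Given $u$, choose an anisotropic plane orthogonal to it. Together they span a three-dimensional space in which $u$ is the only nonzero vector with $Q=0$. Let $x$ lift a basis of the orthogonal complement of this space. Then $x$ lies in both $\Lambda_0$ and $\Lambda_u$, and it has weight zero. Neither of these lattices can therefore occur in an ensemble equal to $\mu$.

Any other lattice $\Lambda$ in such an ensemble would contain a vector $y\notin\Lambda_0$. This vector lies in just one $\Lambda_u$, the one with $u=2y \bmod 2\Lambda_0$. Since $g\ge2$, every vector of $\Lambda$ occurs together with $y$ in a tuple of positive weight. Hence $\Lambda\subset\Lambda_u$ and so $\Lambda=\Lambda_u$, which we have excluded. This proves Theorem 2.

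## 7 Conclusions

We started from an arbitrary positive distribution of Wilson line charges with an isolated vacuum, invariant under the diffeomorphisms of one surface. For $p,q\ge2$ and for $p=q=1$, invariance at genus $p+q-1$ makes it a unique superposition of even self-dual lattices. The lattice structure, closure under fusion and invariance at all higher genera are then consequences. Every genus up to the critical one removes solutions which the previous genus allowed. For the circle the torus suffices, for $T^2$ one needs genus three, and for the heterotic string on $T^6$ one needs genus 27. At finite level the last of these constraints is not needed.

Three cases remain open. When $\min(p,q)=1$ and $p+q>2$, which includes the heterotic string on a circle, we have shown only that the critical genus is $p+q-1$ or $p+q$. For definite signature we have the lower bound $p+q-1$ and the finite level result. Finally, we used the isolated vacuum throughout, so decompactification limits are not covered.
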